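\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Elementary counterexamples to Khanin's rigidity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forni and Kanigowski disproved Khanin's conjecture that a polynomial lower
bound on close returns makes every topological conjugacy smooth. We prove
their theorem in a few lines, with two explicit maps of the $2$-torus. A
second explicit pair consists of a minimal translation and an analytic
area-preserving map. We also give short proofs that horocycle flows of closed
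surfaces and generic Kochergin flows have non-rigid time changes and skew
products.
\end{abstract}

\maketitle

\section{Introduction}

A smooth dynamical system is \emph{geometrically rigid} when a topological
conjugacy with another smooth system has to be differentiable. Diophantine
rotations of the circle have this property, by the theorem of Herman and
Yoccoz, and R.~Krikorian conjectured the same for Diophantine translations of
$\T^d=\R^d/\Z^d$. For a diffeomorphism $T$ of a compact Riemannian manifold
$M$, K.~Khanin suggested replacing the arithmetic hypothesis by the existence
of $C,\tau>0$ such that
\begin{equation}\label{eq:K}
\dist(T^nz,z)\ge Cn^{-\tau}\qquad\text{for all } z\in M,\ n\ge1 .
\end{equation}

\begin{conjecture}[Khanin \cite{Kha18}]
A topological conjugacy between two $C^\infty$ diffeomorphisms satisfying
\eqref{eq:K} is of class $C^\infty$.
\end{conjecture}

G.~Forni and A.~Kanigowski refuted the conjecture with the following theorem,
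and our main purpose is to prove it more simply. As in their paper, a $C^1$
conjugacy is a conjugacy by a $C^1$ diffeomorphism.

\begin{theorem}[{\cite[Theorem 1.3]{FK21}}]\label{thm:main}
The torus $\T^2$ carries two $C^\infty$ diffeomorphisms $T_1,T_2$, both
satisfying \eqref{eq:K}, which are topologically conjugate and admit no $C^1$
conjugacy.
\end{theorem}

The proof in \cite{FK21}, the only earlier one we know, starts from Arnol'd's
circle diffeomorphisms with singular conjugacy \cite{Ar61} and from Denjoy's
theorem. It then takes the product with a Diophantine rotation, selected by
means of the Kochen--Stone inequality. We keep the idea of a product with a
rotation. However, that factor alone guarantees \eqref{eq:K}, so the other
factor may have hyperbolic fixed points. The classical obstruction given by
multipliers then finishes the proof, and none of these three results is
needed.

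In the example of \cite{FK21} the map $T_1$ is a translation, and the
conjecture is sometimes stated for minimal maps only \cite[\S1.1]{GU21}. We
therefore also prove a stronger statement, again by a formula.

\begin{theorem}\label{thm:min}
In Theorem~\ref{thm:main} one can take $T_1$ to be a minimal translation and
$T_2$ to be real-analytic and area-preserving, with \eqref{eq:K} valid for
every $\tau>1$.
\end{theorem}

Here we use a lacunary coboundary over a Liouville rotation, a device familiar
from Furstenberg's work \cite{Fu61}; see also \cite{FaKa04}. What makes it
applicable is that H\"older conjugacies preserve \eqref{eq:K}.

Forni and Kanigowski also found counterexamples in continuous time. As a
complement we reprove their existence in the following form. The word
``generic'' is defined in \S\ref{sec:koch}.

\begin{theorem}[{cf.\ \cite[Theorems 1.4 and 1.5]{FK21}}]\label{thm:flows}
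Let $\phi$ be the horocycle flow of a closed oriented hyperbolic surface, or a
generic Kochergin flow in genus at least $2$. There is an uncountable family
of smooth time changes of $\phi$, any two of which are $C^0$ conjugate but not
$C^1$ conjugate. There is also such a family of smooth skew-product flows over
$\phi$ with circle fibers. In the horocycle case, for each $T>0$ there is such
a family of time-$T$ maps of smooth time changes.
\end{theorem}

For horocycle flows, \cite{FK21} relies on Ratner's rigidity theorems and on
the work of Flaminio--Forni and Dolgopyat--Sarig. We use a countability
argument and one explicit integral. For Kochergin flows we retain Forni's
theorem that there are finitely many obstructions to solving the cohomological
equation, but need neither the Kontsevich--Zorich exponents nor the
Nielsen--Thurston classification. We do not reprove the other statements on
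flows in \cite{FK21}, which concern finite codimension, the Sobolev scale,
non-compact surfaces and nilflows.

Theorems \ref{thm:main} and \ref{thm:min} are proved completely in
\S\ref{sec:torus}. The later sections concern flows only. In \S\ref{sec:conj}
we reduce non-rigidity to finding one non-smooth solution of the cohomological
equation, in \S\ref{sec:coh} we find it, and in \S\ref{sec:end} we deduce
Theorem~\ref{thm:flows}.

\section{Two counterexamples on the $2$-torus}\label{sec:torus}

Write $\|t\|_\Z$ for the distance from $t$ to $\Z$. If $n\ge1$ and $m$ is the
integer nearest to $n\sqrt2$, then
\begin{equation}\label{eq:sqrt}
\|n\sqrt2\|_\Z=\frac{|2n^2-m^2|}{n\sqrt2+m}\ge\frac1{4n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify the second factor of $\T^2$ with the projective line
$\R\cup\{\infty\}$ by $y=\tan\pi\theta$, and consider the real-analytic
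diffeomorphisms
\[
T_1(x,y)=(x+\sqrt2,\ 2y),\qquad T_2(x,y)=(x+\sqrt2,\ 8y).
\]
Both satisfy \eqref{eq:K} with $\tau=1$, by \eqref{eq:sqrt} applied to the
first coordinate. The homeomorphism $(x,y)\mapsto(x,y^3)$ conjugates $T_1$ to
$T_2$.

For $\lambda\ge1$, the derivative of $y\mapsto\lambda y$ in the coordinate
$\theta$ is $\lambda(1+y^2)/(1+\lambda^2y^2)$, whose maximum is $\lambda$.
Thus $\|DT_1^n\|_\infty=2^n$ and $\|DT_2^n\|_\infty=8^n$. If $T_2=FT_1F^{-1}$
for a $C^1$ diffeomorphism $F$, the chain rule gives
$8^n\le\|DF\|_\infty\|DF^{-1}\|_\infty\,2^n$ for all $n\geq 1$, which is
false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Put $q_1=2$, $q_{k+1}=2^{q_k}$, and
\[
\beta=\sum_{k\ge1}\frac1{q_k},\qquad
u(x)=\sum_{k\ge1}\frac{\sin 2\pi q_kx}{q_k}.
\]
Define $T_1(x,y)=(x+\beta,\,y+\sqrt2)$, $H(x,y)=(x,\,y+u(x))$ and
$T_2=HT_1H^{-1}$, so that
\[
T_2(x,y)=\bigl(x+\beta,\ y+\sqrt2+u(x+\beta)-u(x)\bigr).
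\]

\emph{Minimality and analyticity.} The $k$-th partial sum of $\beta$ lies in
$q_k^{-1}\Z$, and the tail lies in $(0,2^{1-q_k}]$. So $\beta$ is a Liouville
number, hence transcendental. Therefore $1,\beta,\sqrt2$ are rationally
independent and $T_1$ is minimal. The Fourier coefficients of
$u(x+\beta)-u(x)$ vanish except at $\pm q_k$, where their modulus is at most
$\pi\|q_k\beta\|_\Z/q_k\le2\pi\,2^{-q_k}$. Hence $T_2$ is a real-analytic
diffeomorphism, and it clearly preserves area.

\emph{Returns.} Fix $\tau>1$. We have $|\sin a-\sin b|\le2|a-b|^{1/\tau}$ and
$\sum q_k^{1/\tau-1}<\infty$. So $u$, and with it $H^{-1}$, is H\"older of
exponent $1/\tau$. By \eqref{eq:sqrt}, for all $z\in\T^2$,
\[
\frac1{4n}\le\dist(T_1^nH^{-1}z,H^{-1}z)
=\dist(H^{-1}T_2^nz,H^{-1}z)\le C\dist(T_2^nz,z)^{1/\tau}.
\]
This proves \eqref{eq:K} for both maps.

\emph{No $C^1$ conjugacy.} Let $F$ be a homeomorphism with $FT_1=T_2F$. Then
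$H^{-1}F$ commutes with $T_1$, so the continuous map $z\mapsto H^{-1}F(z)-z$
is $T_1$-invariant, hence constant. Thus $F(z)=H(z+z_0)$ for some $z_0$. If
either $F$ or $F^{-1}$ were $C^1$, then $u$ would be $C^1$. The Fourier
coefficient of $u'$ at every $q_k$ would equal $\pi$, contradicting the
Riemann--Lebesgue lemma.
\end{proof}

\section{Conjugacies of time changes and skew products}\label{sec:conj}

Let $\phi$ be a smooth flow with generator $X$ on a closed manifold $M$ of
dimension at least $2$, and put $M^*=\{X\ne0\}$. For smooth $f>0$, the time
change $\phi^f$ is the flow of $X/f$. For smooth real $f$, the skew product on
$M\times\T$ is
\[
\Phi^f_t(x,\theta)=\Bigl(\phi_tx,\ \theta+\int_0^tf(\phi_sx)\,ds\Bigr).
\]
Let $\mathcal P$ be the space of continuous functions $u:M\to\R$ whose
derivative $Xu$ along orbits exists and belongs to $C^\infty(M)$. Let
$\mathcal P^1$ be the subspace of those which are $C^1$ on $M^*$.

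\begin{definition}
A point $x_0$ is \emph{separated} if, for some $\delta>0$, every $y$ with
$\dist(\phi_ty,\phi_tx_0)<\delta$ for all $t\in\R$ lies on the orbit of $x_0$.
\end{definition}

This is a pointwise form of Gura's separating property \cite{Gu84}. It is well
known that such properties restrict the centralizer near the identity; see
\cite{BFH19}. This local information will be enough.

\begin{lemma}\label{lem:count}
Suppose that a separated point $x_0$ has a dense orbit. For a suitable $c>0$,
each of the two families
\[
\psi^u=\phi^{1+Xu}\quad(u\in\mathcal P,\ 1+Xu>0),\qquad\quad
\psi^u=\Phi^{c+Xu}\quad(u\in\mathcal P)
\]
has the following properties. All its members are $C^0$ conjugate, and the
parameters $u$ in any one $C^1$ conjugacy class lie in countably many cosets of
$\mathcal P^1$. If $T>0$ and $x_0$ has a dense orbit under $\phi_T$, the same
holds for the time-$T$ maps of the first family.
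\end{lemma}

\begin{proof}
For the first family put $N=M$ and $z_0=x_0$. For the second put $N=M\times\T$
and $z_0=(x_0,0)$. Compact orbit segments are nowhere dense, so the times at
which $x_0$ visits a given non-empty open set $O\subset M$ are unbounded. For
an open arc $J\subset\T$, the set of $c$ such that $ct\in J$ for one of these
times $t$ is therefore open and dense. By Baire's theorem we can fix $c>0$ for
which $z_0$ has a dense $\Phi^c$-orbit.

\emph{The conjugacies.} In the two cases define, respectively,
\[
h_u(x)=\phi_{u(x)}x,\qquad h_u(x,\theta)=(x,\theta-u(x)).
\]
These are homeomorphisms satisfying $h_u\psi^u_t=\psi^0_th_u$. This is
immediate in the second case. In the first, $\psi^u_tx=\phi_rx$ where
$t=r+u(\phi_rx)-u(x)$, which gives the identity. Moreover $h_u$ acts on each
orbit by $r\mapsto r+u(\phi_rx)$, an increasing bijection of $\R$ that commutes
with translation by any period. So $h_u$ is a continuous bijection of $M$.

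Let $\mathcal Z_u$ be the group of smooth maps generated by the $\psi^u_t$
and, in the second case, the rotations $(x,\theta)\mapsto(x,\theta+\sigma)$.
Then $h_u^{-1}\mathcal Z_0h_u=\mathcal Z_u$.

\emph{The centralizer near the identity.} There is $\delta'>0$ such that every
homeomorphism $K$ which commutes with $\psi^0$ and is $\delta'$-close to the
identity belongs to $\mathcal Z_0$. Indeed, the orbits of $z_0$ and $Kz_0$ stay
$\delta'$-close. As $x_0$ is separated, $K$ agrees at $z_0$ with an element of
$\mathcal Z_0$. The two maps then agree on the dense orbit of $z_0$, hence
everywhere. The same argument applies to $\phi_T$, because orbits that are
sufficiently close at all times in $T\Z$ are $\delta$-close at all times.

\emph{Counting.} Fix a $C^1$ conjugacy class. For each parameter $u$ in it,
choose a $C^1$ conjugacy $G_u$ from one fixed member of the class to the member
with parameter $u$. The space $C^0(N,N)$ is separable. So the class splits
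into countably many parts, on each of which the maps $h_uG_u$ are
$\delta'$-close to one another. For $u,v$ in the same part, the previous step
shows that $K=h_uG_u(h_vG_v)^{-1}$ lies in $\mathcal Z_0$. Hence
\[
h_u^{-1}h_v=(h_u^{-1}K^{-1}h_u)\,G_uG_v^{-1}
\]
is $C^1$. In the two cases this map is, respectively,
\[
x\mapsto\psi^u_{v(x)-u(x)}x,\qquad
(x,\theta)\mapsto(x,\theta+u(x)-v(x)).
\]
It follows that the continuous function $r=v-u$ is $C^1$ on $M^*$. This is
clear in the second case. In the first, let $\ell$ be the time coordinate of a
flow box for $\psi^u$ at $x_1\in M^*$. Near $x_1$ we have
$r(x)-r(x_1)=\ell(\psi^u_{-r(x_1)}h_u^{-1}h_vx)-\ell(x)$. Thus each part lies in
one coset of $\mathcal P^1$.
\end{proof}

\section{Continuous solutions that are not $C^1$}\label{sec:coh}

We now show that $\mathcal P\ne\mathcal P^1$ for our flows. Functions in this
section may be complex-valued, since one can pass to real and imaginary parts.

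\subsection{Horocycle flows}
Let $\Gamma\backslash\mathbb H$ be a closed oriented hyperbolic surface and
$M=\Gamma\backslash PSL(2,\R)$. The matrices
\[
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
A=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
define volume-preserving vector fields on $M$. The horocycle flow $\phi_t$ is
generated by $U$, and the geodesic flow $g_s$ by $A$. For $w\in C^1(M)$,
\begin{equation}\label{eq:comm}
U(w\circ g_s)=e^{-s}(Uw)\circ g_s,\qquad V(w\circ g_s)=e^{s}(Vw)\circ g_s.
\end{equation}
The solution below is modelled on Eichler's integrals of automorphic forms
\cite{Ei57}. The separation statement is due to Gura \cite{Gu84}.

\begin{lemma}\label{lem:horo}
For the horocycle flow, every point is separated and
$\mathcal P\ne\mathcal P^1$.
\end{lemma}

\begin{proof}
If $y=x\exp Z$, then $\phi_ty=(\phi_tx)\exp Z_t$ with $Z_t=e^{-tU}Ze^{tU}$.
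Suppose that $Z$ is small and that the distance between the two orbits stays
well below the injectivity radius. By continuity $Z_t$ stays small. Being a
polynomial in $t$, it is constant. So $Z$ commutes with $U$, that is,
$Z\in\R U$. Thus $x$ is separated.

Let $Q(z)\,dz^2\neq0$ be a $\Gamma$-invariant holomorphic quadratic
differential, for instance the square of a holomorphic $1$-form. For
$\gamma\in PSL(2,\R)$ put $Q_\gamma=(Q\circ\gamma)(\gamma')^2$, and define a
smooth function on $M$ by $F(\Gamma\gamma)=Q_\gamma(i)$. Along the flows of
$U$, $A$ and $V$ through $\Gamma\gamma$, it takes the values
\[
Q_\gamma(i+t),\qquad e^{2t}Q_\gamma(ie^t),\qquad
(1+it)^{-4}\,Q_\gamma\bigl(i/(1+it)\bigr).
\]
Differentiating at $t=0$ gives
\begin{equation}\label{eq:CR}
iUF=AF-2F,\qquad iVF=AF+2F.
\end{equation}
Consider the continuous function
\[
w=\int_0^\infty e^{-s}\,F\circ g_s\,ds .
\]
By \eqref{eq:comm} we may differentiate along $U$ under the integral. By
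\eqref{eq:CR},
\[
Uw=-i\int_0^\infty\frac{d}{ds}\bigl(e^{-2s}F\circ g_s\bigr)\,ds=iF
\in C^\infty(M).
\]

Suppose that $w$ is $C^1$. Applying $iV$ to
$w-e^{-L}w\circ g_L=\int_0^Le^{-s}F\circ g_s\,ds$, we get
\[
iVw-i(Vw)\circ g_L=F\circ g_L-F+2\int_0^LF\circ g_s\,ds .
\]
So the last integral is bounded uniformly in $L$. Now put
$\rho(s)=\langle F\circ g_s,F\rangle_{L^2}$. By \eqref{eq:comm} and
\eqref{eq:CR}, the identity
$\langle iU(F\circ g_s),F\rangle=\langle F\circ g_s,iUF\rangle$ reads
\[
e^{-s}(\rho'-2\rho)=-\rho'-2\rho .
\]
Hence $\rho(s)=\|F\|_{L^2}^2\cosh^{-4}(s/2)>0$, and
\[
\Bigl\|\int_0^LF\circ g_s\,ds\Bigr\|_{L^2}^2
=\int_0^L\!\!\int_0^L\rho(s-s')\,ds\,ds'\longrightarrow\infty
\qquad(L\to\infty).
\]
This contradiction shows that $w$ is not $C^1$.
\end{proof}

\subsection{Kochergin flows}\label{sec:koch}
Let $M$ be a closed translation surface of genus $g\ge2$, with set of cone
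points $\Sigma$. Let $S=\partial_x$ and $Y=\partial_y$ be the horizontal and
vertical fields on $M^*=M\setminus\Sigma$. As in \cite{FK21}, a Kochergin flow
is generated by a smooth vector field $X$ on $M$ that vanishes on $\Sigma$ and
equals $WS$ on $M^*$, with $W>0$. We call the flow \emph{generic} if
\begin{itemize}
\item[(G1)] every horizontal separatrix is dense;
\item[(G2)] there are finitely many distributions $D_1,\dots,D_m$ on $M^*$
such that each $a\in C_c^\infty(M^*)$ annihilated by all of them equals $Su$
for some $u\in C^0(M^*)$.
\end{itemize}
Every translation surface has both properties after rotation by almost every
angle. Indeed, (G1) holds in each direction without saddle connections
\cite{MT02}. Property (G2) is Forni's theorem \cite{Fo97}; Theorems A1 and A2
of \cite{Fo21}, with $k=6$, $s=7$, $r=2$, give it with
$u\in H^2_{\rm loc}(M^*)\subset C^0(M^*)$. The ideas of differentiating
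invariant distributions along $Y$ and of relating them to the cohomology of $M$
are also Forni's.

\begin{lemma}\label{lem:koch}
A generic Kochergin flow has a separated point with dense orbit, and
$\mathcal P\ne\mathcal P^1$.
\end{lemma}

\begin{proof}
Use the flat distance. Choose $p\in\Sigma$ and $\delta>0$ so that the disc of
radius $4\delta$ about $p$ is an embedded cone. Let $x_0$ lie at distance
$2\delta$ from $p$ on an outgoing horizontal ray. Its orbit is dense by (G1).
If the orbit of $y$ stays $\delta$-close to that of $x_0$, then its backward
half stays within $3\delta$ of $p$, so $y$ lies on an outgoing ray. Only the ray
through $x_0$ comes within $\delta$ of $x_0$. Thus $x_0$ is separated.

Let $B$ be the space of those $a\in C_c^\infty(M^*)$ which equal $Su$ for some
$u\in C^0(M^*)$. Any such $u$ extends continuously to $M$. Indeed, a small
neighborhood of a cone point consists of half-discs glued along horizontal
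rays. On each of them $u$ is a continuous function of the height alone, and
adjacent half-discs share the value at height zero. Also $Xu=Wa$ is smooth on
$M$. So it is enough to rule out that all these functions $u$ are $C^1$ on
$M^*$. Assume that they are.

Then $S(Yu)=Ya$, whence $YB\subset B$. By (G2), the linear functionals on
$C_c^\infty(M^*)$ that vanish on $B$ are combinations of the $D_j$. They
therefore form a finite-dimensional, $Y$-invariant space of distributions. Each
$D$ in this space satisfies $P(Y)D=0$ for a non-zero polynomial $P$. It also
satisfies $SD=0$, because $SC_c^\infty(M^*)\subset B$. In a flat chart, $D$
thus depends only on the height and solves a linear differential equation with
constant coefficients. So $D$ is a smooth invariant function, and is constant
by (G1). Hence $B$ has codimension at most one.

Represent $H^1(M,\C)$ by a $2g$-dimensional space of closed $1$-forms vanishing
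near $\Sigma$. The forms $\eta$ in this space with $\eta(S)\in B$ make up a
subspace $E$ of dimension at least $2g-1\ge3$. For $\eta\in E$ write
$\eta(S)=Su$. As $\eta$ is closed, the continuous function $\eta(Y)-Yu$ is
annihilated by $S$, so by (G1) it is a constant $\kappa$. Thus
$\eta=du+\kappa\,dy$ on $M^*$. Every loop can be moved off $\Sigma$, so the
class of $\eta$ is a multiple of the class of $dy$. This gives $\dim E\le1$, a
contradiction.
\end{proof}

\section{Non-rigidity of the flows}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
The horocycle flow is mixing (see \cite{Ma78}), so each map $\phi_T$ with $T>0$
has a dense orbit. Lemmas \ref{lem:horo} and \ref{lem:koch} therefore supply
the point $x_0$ required by Lemma~\ref{lem:count}, together with a function
$u\in\mathcal P\setminus\mathcal P^1$. Let $\varepsilon$ range over an open
interval on which $1+\varepsilon Xu$ and $c+\varepsilon Xu$ are positive. The
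functions $\varepsilon u$ lie in distinct cosets of $\mathcal P^1$. By
Lemma~\ref{lem:count}, in each of the families
\[
\phi^{1+\varepsilon Xu},\qquad \Phi^{c+\varepsilon Xu},\qquad
\text{and, in the horocycle case,}\quad \phi_T^{1+\varepsilon Xu},
\]
all members are $C^0$ conjugate, while each $C^1$ conjugacy class contains only
countably many values of $\varepsilon$. There are thus uncountably many $C^1$
classes. Choose one member from each.
\end{proof}

\begin{thebibliography}{FaKa04}

\bibitem[Ar61]{Ar61} V.~I.~Arnol'd, Small denominators I. Mapping of the circle
onto itself, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{25} (1961), 21--86.

\bibitem[BFH19]{BFH19} L.~Bakker, T.~Fisher and B.~Hasselblatt, Centralizers of
hyperbolic and kinematic-expansive flows, arXiv:1903.10948.

\bibitem[Ei57]{Ei57} M.~Eichler, Eine Verallgemeinerung der Abelschen
Integrale, \emph{Math. Z.} \textbf{67} (1957), 267--298.

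\bibitem[FaKa04]{FaKa04} B.~Fayad and A.~Katok, Constructions in elliptic
dynamics, \emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004), 1477--1520.

\bibitem[Fo97]{Fo97} G.~Forni, Solutions of the cohomological equation for
area-preserving flows on compact surfaces of higher genus, \emph{Ann. of Math.}
\textbf{146} (1997), 295--344.

\bibitem[Fo21]{Fo21} G.~Forni, Sobolev regularity of solutions of the
cohomological equation, \emph{Ergodic Theory Dynam. Systems} \textbf{41}
(2021), 685--789; arXiv:0707.0940.

\bibitem[FK21]{FK21} G.~Forni and A.~Kanigowski, Counterexamples to a rigidity
conjecture, arXiv:2108.09584.

\bibitem[Fu61]{Fu61} H.~Furstenberg, Strict ergodicity and transformation of
the torus, \emph{Amer. J. Math.} \textbf{83} (1961), 573--601.

\bibitem[GU21]{GU21} S.~Ghazouani and C.~Ulcigrai, A priori bounds for GIETs,
affine shadows and rigidity of foliations in genus two, arXiv:2106.03529.

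\bibitem[Gu84]{Gu84} A.~A.~Gura, The horocycle flow on a surface of negative
curvature is separating, \emph{Mat. Zametki} \textbf{36} (1984), 279--284.

\bibitem[Kha18]{Kha18} K.~Khanin, Renormalization and rigidity,
\emph{Proceedings of the International Congress of Mathematicians} (Rio de
Janeiro, 2018), Vol.~3.

\bibitem[Ma78]{Ma78} B.~Marcus, The horocycle flow is mixing of all degrees,
\emph{Invent. Math.} \textbf{46} (1978), 201--209.

\bibitem[MT02]{MT02} H.~Masur and S.~Tabachnikov, Rational billiards and flat
structures, \emph{Handbook of Dynamical Systems}, Vol.~1A, North-Holland, 2002,
1015--1089.

\end{thebibliography}
\end{document}
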